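\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem*{thm}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\vac}{\left|0\right>}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Inn}{Inn}
\DeclareMathOperator{\Spin}{Spin}
\DeclareMathOperator{\Fer}{Fer}

\begin{document}

\title{The $E_7\times E_7$ vertex superalgebra is superconformal\\ in more than one way}
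\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the $N=1$ superconformal structures of the self-dual vertex operator superalgebra of central charge $14$ with even part $E_{7,1}^2$. We prove that it has at least three pairwise non-isomorphic such structures, which disproves the uniqueness conjectured by Johnson-Freyd. We also prove that a unitary vertex operator superalgebra without free fermions has only finitely many $N=1$ structures up to automorphisms, and that each of them is conjugate to a real one.
\end{abstract}

\tableofcontents

\section{Introduction}

An $N=1$ structure on a vertex operator superalgebra is an odd vector $\tau$ of weight $\frac32$ which generates, with the conformal vector, a Neveu--Schwarz algebra. Goddard and Olive \cite{GO85} and Kac and Todorov \cite{KT85} observed that the structure constants of a semisimple Lie algebra define such a vector in an algebra of free fermions. One algebra can therefore have several $N=1$ structures. For instance, the algebra of $24$ free fermions has eight \cite{HPPV21}.

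If there are no free fermions, that is, no vectors of weight $\frac12$, the stabilizer of $\tau$ is a finite group. Duncan \cite{Dun07} proved that the self-dual algebra of this kind with central charge $12$ has a unique $N=1$ structure up to isomorphism, and that its symmetry group is the Conway group $Co_1$. At central charge $24$, Moore and Singh \cite{MS23} constructed several supercurrents on a spin lift of the Moonshine module.

In \cite{JF19} Johnson-Freyd classified the unitary $N=1$ algebras without free fermions whose even part is a simply connected WZW algebra other than $E_{7,1}^2$, $E_{7,2}$ and $E_{8,2}$. He found two infinite families and a short list of exceptions related to the Suzuki chain. In every case the even part determines the $N=1$ algebra up to isomorphism. For $E_{7,1}^2$ he constructed two $N=1$ structures by orbifolding $28$ free fermions, and left open whether they are isomorphic. He conjectured that uniqueness holds here too (Conjecture~\ref{conj}): \emph{up to isomorphism there is exactly one $N=1$ vertex operator superalgebra with even subalgebra $E_{7,1}^2$.}

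The underlying algebra is the lattice algebra $V_\Lambda$ of the odd unimodular lattice $\Lambda=(E_7\oplus E_7)^+$. Among the self-dual algebras with nonzero odd part and no free fermions, it comes directly after Duncan's \cite{HM23}. In this paper we show that the conjecture is false.

In section~\ref{sec:va} we fix conventions and recall the examples we need. In section~\ref{sec:rigid} we prove finiteness and reality of $N=1$ structures in general. In section~\ref{sec:fano} we introduce Lie algebras of dimension $28$ graded by the Fano plane. In section~\ref{sec:main} we prove the main result:

\begin{thm}
The algebra $V_\Lambda$ has at least three, and only finitely many, isomorphism classes of $N=1$ structures. Each class contains a real superconformal vector.
\end{thm}

Theorem~\ref{thm:main} describes three representatives and the invariants that separate them. The calculations are collected in section~\ref{sec:comp}.

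The proof has three steps. First we attach a superconformal vector of $V_\Lambda$ to every semisimple Lie algebra graded by $\F_2^3$ with seven components of dimension four, once these components are oriented. Starting from $28$ free fermions is Johnson-Freyd's idea. We carry it out with lattices in order to keep track of the orientations. Each vector obtained is fixed by a group $D\cong\Z_2^3$. In the second step we compute the normalizer of $D$ in the stabilizer of the vector, in terms of the Lie algebra. This gives only a lower bound for the stabilizer, which can have symmetries that are invisible in the free fermions. In the third step we show that, for $\so(8)$, this normalizer is the normalizer of a Sylow $2$-subgroup of the whole stabilizer. It is thus an invariant of the $N=1$ structure. It distinguishes two orientations of $\so(8)$ from each other, and distinguishes both from a structure coming from $\so(5)\oplus\so(3)^{\oplus6}$.

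Reality is proved by minimizing the norm on an orbit, a method due to Kempf and Ness \cite{KN79}. Richardson \cite{Ric68} used a minimization of this kind to produce the compact form of a semisimple Lie algebra.

We do not determine the exact number of $N=1$ structures of $V_\Lambda$, nor which of our examples agree with those of \cite{JF19}. The conjecture in \cite{JF19} also asserts that there is no $N=1$ algebra with even part $E_{7,2}$ or $E_{8,2}$. We do not decide these two assertions. Theorem~\ref{thm:rigid} shows that they are unchanged if the reality condition on $\tau$ is dropped.

\section{Vertex superalgebras}\label{sec:va}

We follow \cite{Kac98}. A vertex operator superalgebra $V=\bigoplus_{h\in\frac12\Z_{\ge0}}V_h$ is assumed to have finite-dimensional weight spaces, with $V_0=\C\vac$, and $V_h$ has parity $2h$. We write $\omega$ for the conformal vector, $c$ for the central charge and $\partial=L_{-1}$. Automorphisms fix $\omega$. For $a\in V_h$ we put $a_r=a_{(r+h-1)}$. The bracket $[a_\lambda b]=\sum_{j\geq0}\frac{\lambda^j}{j!}a_{(j)}b$ satisfies
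\begin{equation}\label{skew}
[b_\lambda a]=-(-1)^{p(a)p(b)}[a_{-\lambda-\partial}b].
\end{equation}
The operators $\exp(J_0)$, $J\in V_1$, generate a normal subgroup $\Inn(V)$ of $\Aut(V)$.

\begin{definition}
A \emph{superconformal vector}, or \emph{$N=1$ structure}, is a primary vector $\tau\in V_{3/2}$ such that
\begin{equation}\label{NS}
[\tau_\lambda\tau]=2\omega+\frac c3\lambda^2 .
\end{equation}
Two of them are \emph{isomorphic} if an automorphism of $V$ maps one to the other. We denote by $A(\tau)$ the stabilizer of $\tau$ in $\Inn(V)$.
\end{definition}

In terms of modes, \eqref{NS} reads $\{\tau_r,\tau_s\}=2L_{r+s}+\frac c3(r^2-\frac14)\delta_{r,-s}$. In particular $\tau_{-1/2}^2=\partial$. Since $\Inn(V)$ is normal, isomorphic structures have isomorphic groups $A(\tau)$.

For unitary vertex operator superalgebras see \cite{AL17,CGH23}. We use the following properties. There is a positive definite Hermitian form for which $L_n^\dagger=L_{-n}$. On the primary vectors of each weight there is an antilinear involution $a\mapsto a^*$ such that
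\begin{equation}\label{adj}
(a_r)^\dagger=(a^*)_{-r}.
\end{equation}
We call $a$ \emph{real} if $a^*=a$. For $v\in V_h$ we have $\|\partial v\|^2=2h\|v\|^2+\|L_1v\|^2$, so $\partial$ is injective in positive weight.

\begin{example}[Lattice algebras]\label{ex:lattice}
A positive definite integral lattice $L$ defines a unitary vertex operator superalgebra $V_L$ \cite{Kac98,AL17}. If $L'\subset L$ has finite index, then $V_{L'}$ is a subalgebra with the same conformal vector. As a $V_{L'}$-module, $V_L$ is the sum of pairwise non-isomorphic simple modules indexed by $L/L'$, and the product of any two summands is nonzero. By Schur's lemma, an automorphism of $V_L$ which is trivial on $V_{L'}$ acts through a character of $L/L'$.
\end{example}

\begin{example}[Free fermions]\label{ex:fer}
Let $U$ be a complex vector space with a non-degenerate symmetric form. The algebra $\Fer(U)$ is generated by odd vectors $\psi_u$ of weight $\frac12$, with $[{\psi_u}_\lambda\psi_v]=(u,v)$. The group $O(U)$ acts on it, and $\Fer(U)_1=\so(U)$.

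Suppose that $\dim U=4$. An \emph{orientation} of $U$ is one of the two elements $v_1\wedge\dots\wedge v_4$ given by orthonormal bases. It orders the two ideals of $\so(U)\cong\mathfrak{sl}_2\oplus\mathfrak{sl}_2$, namely the self-dual and the anti-self-dual one. We call them \emph{left} and \emph{right}. An isomorphism $\so(U)\to\so(U')$ which respects this order is induced by an orientation preserving isometry. We have $\Spin(U)=SL_2\times SL_2$, and the element $-1$ of the Clifford algebra is $(-1,-1)$.

The boson--fermion correspondence gives $\Fer(U)\cong V_{\Z^2}$, where
\begin{equation}\label{bf}
\Z^2=(\Z\alpha\oplus\Z\alpha')\ \cup\ \big((\Z+\tfrac12)\alpha\oplus(\Z+\tfrac12)\alpha'\big).
\end{equation}
Here $\alpha$ and $\alpha'$ are roots of the left and right ideals. The two cosets give the even and the odd part.
\end{example}

\begin{theorem}[\cite{GO85,KT85}]\label{thm:GO}
Let $\g$ be a complex semisimple Lie algebra with its Killing form, and let $\{x_i\}$ be an orthonormal basis. For a suitable constant $\kappa\ne0$,
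\[
\tau_\g=\kappa\sum_{i,j,k}([x_i,x_j],x_k)\,{:}\psi_{x_i}\psi_{x_j}\psi_{x_k}{:}
\]
is a superconformal vector of $\Fer(\g)$.
\end{theorem}

An isometry of $\g$ fixes $\tau_\g$ if and only if it preserves the form $([x,y],z)$, that is, if and only if it is a Lie algebra automorphism.

\section{Superconformal vectors are rigid and real}\label{sec:rigid}

\begin{theorem}\label{thm:rigid}
Let $V$ be a unitary vertex operator superalgebra with $V_{1/2}=0$. Its superconformal vectors form finitely many orbits under $\Inn(V)$, and each orbit contains a real vector. Moreover, for every superconformal vector $\tau$, the map $J\mapsto J_0\tau$ is injective on $V_1$.
\end{theorem}

\begin{proof}
Since $V_{1/2}=0$, every vector of $V_{3/2}$ is primary. The superconformal vectors therefore form the algebraic subset $\mathcal S\subset V_{3/2}$ defined by \eqref{NS}. For $a,b\in V_{3/2}$ and $J\in V_1$, formula \eqref{skew} gives
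\begin{equation}\label{skew2}
\begin{gathered}
b_{(0)}a=a_{(0)}b-\partial(a_{(1)}b),\qquad b_{(1)}a=-a_{(1)}b,\qquad b_{(2)}a=a_{(2)}b,\\
a_{-1/2}J=-J_0a.
\end{gathered}
\end{equation}

Let $\tau\in\mathcal S$. As $\tau_{1/2}J\in V_{1/2}=0$, we have $\tau_{1/2}\tau_{-1/2}J=2L_0J=2J$. This proves the last assertion.

\emph{Finiteness.} Let $\delta$ lie in the Zariski tangent space of $\mathcal S$ at $\tau$. Then $\tau_{(0)}\delta+\delta_{(0)}\tau=0$. Putting $J=\tau_{1/2}\delta$ and using \eqref{skew2}, we get
\[
2\tau_{-1/2}\delta=\partial J=\tau_{-1/2}^2J .
\]
Applying $\tau_{-1/2}$ once more gives $\partial(2\delta-\tau_{-1/2}J)=0$. Hence $\delta=\frac12\tau_{-1/2}J=-\frac12J_0\tau$, so the Zariski tangent space equals the tangent space to the orbit of $\tau$.

By the implicit function theorem, $\mathcal S$ is contained near $\tau$ in a submanifold of the same dimension as the orbit. Thus every orbit is open in $\mathcal S$ for the usual topology. The orbits are connected, so they are the connected components of $\mathcal S$. In particular they are closed and finite in number.

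\emph{Reality.} Choose $\tau$ of minimal norm in its orbit. Differentiating $\|\exp(tJ_0)\tau\|^2$ at $t=0$, for $J$ and for $iJ$, we obtain $\langle J_0\tau,\tau\rangle=0$ for all $J\in V_1$. By \eqref{skew2} and \eqref{adj} this says that $\langle J,(\tau^*)_{1/2}\tau\rangle=0$ for all $J$, so $(\tau^*)_{(1)}\tau=0$. Write $\tau=a+ib$ with $a$ and $b$ real. By \eqref{skew2},
\[
0=(\tau^*)_{(1)}\tau=2i\,a_{(1)}b .
\]
It follows, again from \eqref{skew2}, that $[a_\lambda b]=[b_\lambda a]$.

Taking adjoints in the Neveu--Schwarz relations shows that $\tau^*=a-ib$ also satisfies \eqref{NS}. Subtracting the two equations gives $[a_\lambda b]+[b_\lambda a]=0$. Therefore $[a_\lambda b]=0$, and
\[
2L_0=\{a_{1/2},a_{-1/2}\}-\{b_{1/2},b_{-1/2}\}.
\]
Apply this to $b$ and pair the result with $b$. Since $a_{\pm1/2}b=0$, we find
\[
3\|b\|^2=-\|b_{1/2}b\|^2-\|b_{-1/2}b\|^2 .
\]
So $b=0$, and $\tau$ is real.
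\end{proof}

\section{Lie algebras graded by the Fano plane}\label{sec:fano}

Let $\Pi=\F_2^3\setminus\{0\}$ be the Fano plane and let $\Gamma=\operatorname{Hom}(\F_2^3,\{\pm1\})$.

\begin{definition}
A \emph{Fano graded} Lie algebra is a complex semisimple Lie algebra with an $\F_2^3$-grading $\g=\bigoplus_{p\in\Pi}\g_p$ such that $\g_0=0$ and $\dim\g_p=4$ for all $p\in\Pi$.
\end{definition}

The components $\g_p$ are mutually orthogonal and non-degenerate for the Killing form. The group $\Gamma$ acts on $\g$ by automorphisms, $\gamma$ acting on $\g_p$ as $\gamma(p)$.

An \emph{orientation} $o$ of $\g$ is a choice of orientation for each $\g_p$. We write $-o$ for the result of reversing all seven. Let $\mathcal N(\g,o)$ be the group of isometries $u$ of $\g$ for which there is $\sigma\in GL_3(\F_2)$ such that $u$ maps each $\g_p$ onto $\g_{\sigma p}$, preserving orientations. The kernel of $u\mapsto\sigma$ is $\prod_pSO(\g_p)$, which contains $\Gamma$. We put
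\[
N(\g,o)=\mathcal N(\g,o)\cap\Aut(\g).
\]

\begin{example}\label{ex:so8}
Let $\C^8$ have an orthonormal basis $\{e_x\}_{x\in\F_2^3}$. Grade $\so(8)=\bigwedge^2\C^8$ by giving $e_x\wedge e_y$ the degree $x+y$. Each $\g_p$ has a basis of four vectors $e_x\wedge e_{x+p}$, one for each coset of $\{0,p\}$. This is the well-known decomposition of $\so(8)$ into seven Cartan subalgebras.
\end{example}

\begin{example}\label{ex:so5}
Fix a line $\ell_0\subset\Pi$. Let $\C^5$ have an orthonormal basis $\{e_x\}$ indexed by $0$ and the four points off $\ell_0$. Grade $\so(5)=\bigwedge^2\C^5$ by the same rule. Each point of $\ell_0$ occurs twice as a degree, and every other point occurs once.

For each of the six other lines $\{p,q,r\}$ take a copy of $\so(3)$, and give its standard basis the degrees $p,q,r$. A point of $\ell_0$ lies on two of these lines, and any other point lies on three. Hence $\so(5)\oplus\so(3)^{\oplus6}$ is Fano graded.
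\end{example}

The next two lemmas are proved in section~\ref{sec:comp}.

\begin{lemma}\label{lem:so8}
Let $\g=\so(8)$ be as in Example~\ref{ex:so8}, and let $Q$ be the group of inner automorphisms of $\g$ which preserve every $\g_p$.
\begin{itemize}
\item[(a)] The group $Q$ has order $2^9$ and contains $\Gamma$, and $Q/\Gamma$ is abelian.
\item[(b)] For every orientation $o$, the group $Q$ is a normal subgroup of odd index in $N(\g,o)$. There are orientations $o_1$ and $o_2$ such that this index is divisible by $7$ for $o_1$ and is not divisible by $7$ for $o_2$.
\item[(c)] For every $t\in\Pi$ there are two elements of $Q$ whose lifts to $\Spin(\g_p)$ commute for $p=t$ and anticommute for all $p\ne t$.
\end{itemize}
\end{lemma}

\begin{lemma}\label{lem:so5}
Let $\g=\so(5)\oplus\so(3)^{\oplus6}$ be as in Example~\ref{ex:so5}. For every orientation $o$, the group $N(\g,o)$ has a subgroup of order $2^{10}$.
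\end{lemma}

\section{The superconformal structures of $V_\Lambda$}\label{sec:main}

Let $\Lambda$ be the union of $E_7\oplus E_7$ and the coset $(E_7^*\setminus E_7)\oplus(E_7^*\setminus E_7)$. The vectors of this coset have odd norm at least $3$. Therefore $V=V_\Lambda$ has no free fermions, and its even part is $V_{E_7}\otimes V_{E_7}=E_{7,1}^2$. In \cite{JF19} the algebras are unitary and the superconformal vectors are real. The statement we disprove is the first assertion of the conjecture in the introduction of that paper.

\begin{conjecture}[\cite{JF19}]\label{conj}
Any two $N=1$ vertex operator superalgebras with even subalgebra $E_{7,1}^2$ are isomorphic.
\end{conjecture}

The group $\Inn(V)$ is the image of the algebraic group $E_7(\C)\times E_7(\C)$. By the last assertion of Theorem~\ref{thm:rigid}, the stabilizer of a superconformal vector has zero Lie algebra. Hence $A(\tau)$ is finite, as was noted in \cite{JF19}.

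\subsection{From graded Lie algebras to superconformal vectors}

We add subsets of $\Pi$ by symmetric difference. Let
\[
H=\Big\{X\subset\Pi:\ \sum_{p\in X}p=0\Big\}
\]
be the Hamming code. Let $S=H^\perp\subset H$ be the simplex code, which consists of the supports of the linear functionals on $\F_2^3$.

Let $R=\bigoplus_{p\in\Pi}\Z\alpha_p$, where the $\alpha_p$ are orthogonal of norm $2$, and put $R_X=R+\frac12\sum_{p\in X}\alpha_p$. It is classical \cite{CS99} that
\[
E_7=\bigcup_{X\in S}R_X,\qquad E_7^*=\bigcup_{X\in H}R_X .
\]
Together with \eqref{bf}, this gives
\begin{equation}\label{lattices}
\Lambda=\bigcup_{\substack{X,Y\in H\\ X+Y\in S}}R_X\oplus R_Y,\qquad
\Z^{14}=\bigcup_{X\subset\Pi}R_X\oplus R_X .
\end{equation}
The intersection of these two lattices is $\Lambda_0=\bigcup_{X\in H}R_X\oplus R_X$.

Let $(\g,o)$ be an oriented Fano graded Lie algebra. Apply Example~\ref{ex:fer} to each $\g_p$, with $(\alpha_p,0)$ as the left root and $(0,\alpha_p)$ as the right root. This identifies $\Fer(\g)$ with $V_{\Z^{14}}$. An element $\gamma\in\Gamma$ acts on the summand belonging to $R_X\oplus R_X$ by $\gamma(\sum_{p\in X}p)$. Consequently
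\begin{equation}\label{common}
\Fer(\g)^\Gamma=V_{\Lambda_0}\subset V,
\end{equation}
and the three algebras $\Fer(\g)$, $V_{\Lambda_0}$ and $V$ share their conformal vector. The vector $\tau_\g$ of Theorem~\ref{thm:GO} is fixed by $\Gamma$. Through \eqref{common} it becomes a superconformal vector of $V$, which we denote by $\tau(\g,o)$.

The weight one space of $V_{\Lambda_0}$ is $\bigoplus_p\so(\g_p)$. Its zero modes integrate to a homomorphism
\[
\prod_{p\in\Pi}\Spin(\g_p)\longrightarrow\Inn(V),
\]
whose image we call $K$. On $\Fer(\g)^\Gamma$ this is the natural action of $\prod_pSO(\g_p)$.

Let $z_p\in K$ be the image of $-1\in\Spin(\g_p)$. It acts on the summand belonging to $R_X\oplus R_Y$ as $-1$ if $p\in X+Y$, and as $1$ otherwise. Since $X+Y$ is the support of a linear functional, $z_pz_q=z_{p+q}$, where $z_0=1$. Thus
\[
D=\{z_p:p\in\F_2^3\}\cong\Z_2^3
\]
is the character group of $\Lambda/\Lambda_0$, and $V^D=V_{\Lambda_0}$. In particular $D$ fixes $\tau(\g,o)$.

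\subsection{The normalizer of $D$}

\begin{lemma}\label{lem:normalizer}
The normalizer of $D$ in $\Inn(V)$ and the group $\mathcal N(\g,o)$ induce the same group of automorphisms of $V^D=\Fer(\g)^\Gamma$. The kernels of these actions are $D$ and $\Gamma$ respectively. Hence, for $A=A(\tau(\g,o))$,
\begin{equation}\label{iso}
N_A(D)/D\cong N(\g,o)/\Gamma .
\end{equation}
\end{lemma}

\begin{proof}
Let $n\in\Inn(V)$ normalize $D$. Then $nz_pn^{-1}=z_{\sigma p}$ for some $\sigma\in GL_3(\F_2)$. In either ideal $\mathfrak e_7$ of $V_1$, the fixed subalgebra of $z_p$ has type $A_1D_6$, and the factor $A_1$ has roots $\pm\alpha_p$. Since $n$ preserves each ideal $\mathfrak e_7$, it maps $\so(\g_p)$ to $\so(\g_{\sigma p})$, left ideal to left ideal and right ideal to right ideal.

Choose $u\in\mathcal N(\g,o)$ inducing the same seven isomorphisms. Then $u^{-1}n$ is an automorphism of $V_{\Lambda_0}$ which is trivial in weight one. It is therefore trivial on $V_{R\oplus R}$, which is generated in weight one. By Example~\ref{ex:lattice} it acts through a character of $\Lambda_0/(R\oplus R)\cong H$. Such a character has the form $X\mapsto\prod_{p\in X}\varepsilon_p$ for some signs $\varepsilon_p$. This is the action of the element of $\mathcal N(\g,o)$ which equals $\varepsilon_p$ on $\g_p$. So $n$ acts on $V^D$ as an element of $\mathcal N(\g,o)$ lying over $\sigma$.

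Conversely, $K$ centralizes $D$ and realizes all of $\prod_pSO(\g_p)$. It remains to realize every $\sigma\in GL_3(\F_2)$. The map $\alpha_p\mapsto\alpha_{\sigma p}$ preserves the code $S$. It is thus an isometry of the lattice $E_7$, and so belongs to the Weyl group. Lifting it to both factors of $E_7(\C)\times E_7(\C)$ gives an element which conjugates each $z_p$ to $z_{\sigma p}$.

The first kernel is $D$ by Example~\ref{ex:lattice}. An element of the second kernel acts trivially on each $\so(\g_p)$, so it is a sign $\varepsilon_p$ on each $\g_p$. These signs satisfy $\prod_{p\in X}\varepsilon_p=1$ for all $X\in H$, which means that the element lies in $\Gamma$. Finally, an element of $\mathcal N(\g,o)$ fixes $\tau_\g$ exactly when it is an automorphism of $\g$. This gives \eqref{iso}.
\end{proof}

\subsection{Three non-isomorphic structures}

With the orientations of Lemma~\ref{lem:so8}(b), and any orientation $o_3$ of Example~\ref{ex:so5}, define
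\[
\tau_1=\tau(\so(8),o_1),\qquad\tau_2=\tau(\so(8),o_2),\qquad
\tau_3=\tau(\so(5)\oplus\so(3)^{\oplus6},o_3).
\]

\begin{theorem}\label{thm:main}
The finite groups $A(\tau_i)$ have the following properties.
\begin{itemize}
\item[(i)] For $i=1,2$, a Sylow $2$-subgroup of $A(\tau_i)$ has order $2^9$. Its normalizer has order divisible by $7$ for $i=1$, and not divisible by $7$ for $i=2$.
\item[(ii)] The order of $A(\tau_3)$ is divisible by $2^{10}$.
\end{itemize}
Consequently $\tau_1,\tau_2,\tau_3$ are pairwise non-isomorphic. Each is isomorphic to a real superconformal vector, so Conjecture~\ref{conj} is false.
\end{theorem}

\begin{proof}
Let $\g=\so(8)$, let $o$ be $o_1$ or $o_2$, and put $A=A(\tau(\g,o))$. Let $P\subset N_A(D)$ be the preimage of $Q/\Gamma$ under \eqref{iso}. By Lemma~\ref{lem:so8}(a) and (b), $P$ has order $2^9$ and is normal in $N_A(D)$. Its index is
\[
[N_A(D):P]=[N(\g,o):Q],
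\]
which is odd.

We claim that $[P,P]=D$. The quotient $P/D\cong Q/\Gamma$ is abelian, so $[P,P]\subset D$. For the other inclusion fix $t\in\Pi$. Lift the two elements of Lemma~\ref{lem:so8}(c) to $\prod_p\Spin(\g_p)$. Their images in $K$ belong to $P$, and their commutator is
\[
\prod_{p\ne t}z_p=z_t,
\]
because the seven points of $\Pi$ add up to zero. This proves the claim.

Every element of $A$ which normalizes $P$ therefore normalizes $D$. Hence $N_A(P)=N_A(D)$, and $P$ has odd index in its own normalizer. A proper subgroup of a finite $2$-group is properly contained in its normalizer, so $P$ is a Sylow $2$-subgroup of $A$. Now (i) follows from Lemma~\ref{lem:so8}(b).

Since $|D|=|\Gamma|$, part (ii) follows from \eqref{iso} and Lemma~\ref{lem:so5}.

By (i) and (ii), the three groups $A(\tau_i)$ are pairwise non-isomorphic, and so are the three vectors. The assertion about real vectors follows from Theorem~\ref{thm:rigid}.
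\end{proof}

Theorems~\ref{thm:rigid} and \ref{thm:main} together prove the theorem stated in the introduction.

\begin{remark}
The vectors $\tau_1$ and $\tau_2$ come from the same superconformal vector of $\Fer(\so(8))$ and the same group $\Gamma$. They differ only in the embedding \eqref{common} of the fixed subalgebra into $V$.
\end{remark}

\section{Computations}\label{sec:comp}

In the first three subsections $\g=\so(8)$ is graded as in Example~\ref{ex:so8}. We use that $\Aut(\g)$ is an extension of $S_3$ by the inner group $SO(8)/\{\pm1\}$. We also use that elements of $O(8)$ of determinant $-1$ map to a transposition in $S_3$.

For $t\in\F_2^3$, for a function $f\colon\F_2^3\to\F_2$, and for $\sigma\in GL_3(\F_2)$, define elements of $O(8)$ by
\[
T_te_x=e_{x+t},\qquad M_fe_x=(-1)^{f(x)}e_x,\qquad \pi_\sigma e_x=e_{\sigma x}.
\]
The group $\Gamma$ consists of the $M_f$ with $f$ linear. An automorphism preserves every $\g_p$ if and only if it commutes with $\Gamma$. We call such an automorphism \emph{graded}.

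\subsection{Graded automorphisms}\label{sub:graded}

Suppose that $g\in SO(8)$ induces a graded automorphism. Then $gM_fg^{-1}=\pm M_f$ for every linear $f$. The sign is multiplicative in $f$, so it equals $(-1)^{f(t)}$ for some $t$. Hence $g$ maps each line $\C e_x$ to $\C e_{x+t}$. Being orthogonal, $g$ has the form $T_tM_h$.

We have $\det T_t=1$, so $\det M_h=1$. This means that $h$ takes the value $1$ an even number of times, or equivalently that $h$ is a polynomial of degree at most $2$. Conversely, all these elements are graded. Therefore
\[
Q=\{T_tM_h:\deg h\le2\}/\{\pm1\},\qquad |Q|=2^3\cdot2^7/2=2^9 .
\]
The commutator of $T_t$ and $M_h$ is $M_{h'}$, where $h'(x)=h(x+t)+h(x)$ is affine. Its class lies in $\Gamma$, so $Q/\Gamma$ is abelian. This proves Lemma~\ref{lem:so8}(a).

Next we compute determinants on $\g_p$. For any $h$, the element $M_h$ multiplies $e_x\wedge e_{x+p}$ by $(-1)^{h(x)+h(x+p)}$. Its determinant on $\g_p$ is therefore $\det M_h$. The translation $T_p$ acts on $\g_p$ as $-1$. For $t\neq0,p$, the involution $T_t$ interchanges the four basis lines of $\g_p$ in two pairs, so it has determinant $1$.

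Thus $Q$ has determinant $1$ on every $\g_p$, while the reflection in $e_0$ has determinant $-1$ on every $\g_p$. The group of graded automorphisms modulo $Q$ embeds in $S_3$, and this reflection maps to a transposition. It follows that the determinant on $\g_p$ is the sign character of $S_3$, whatever $p$ is. We conclude:
\begin{itemize}
\item[(1)] A graded automorphism sends any orientation $o$ to $o$ or to $-o$, and both cases occur.
\item[(2)] The graded automorphisms preserving $o$ form a group containing $Q$ with index $1$ or $3$.
\end{itemize}

\subsection{The action on orientations}

The subgroup $Q$ is normal in $N(\g,o)$, since this group permutes the $\g_p$ and normalizes the inner automorphisms.

The automorphisms $\pi_\sigma$ define an action of $GL_3(\F_2)$ on the $128$ orientations, and on the $64$ pairs $\{o,-o\}$. An automorphism which maps each $\g_p$ to $\g_{\sigma p}$ is the product of $\pi_\sigma$ and a graded automorphism. By (1), the image of $N(\g,o)$ in $GL_3(\F_2)$ is the stabilizer $\Sigma_o$ of the pair $\{o,-o\}$. By (2),
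\begin{equation}\label{index}
[N(\g,o):Q]\in\{|\Sigma_o|,\ 3|\Sigma_o|\}.
\end{equation}

\emph{The order of $\Sigma_o$ is odd.} Every involution in $GL_3(\F_2)$ is a transvection $\sigma x=x+f(x)t$, where $f\neq0$ is linear, $t\ne0$ and $f(t)=0$. Let $p\neq0,t$ be another point of $\ker f$. Then $\pi_\sigma$ preserves $\g_t$ and $\g_p$.
\begin{itemize}
\item On $\g_t$ it multiplies $e_x\wedge e_{x+t}$ by $(-1)^{f(x)}$. Two of the four signs are negative, so the determinant is $1$.
\item On $\g_p$ it fixes the two basis vectors $e_x\wedge e_{x+p}$ with $f(x)=0$ and interchanges the other two basis lines. As $\pi_\sigma^2=1$, the determinant is $-1$.
\end{itemize}
So $\pi_\sigma$ preserves the orientation of one component and reverses that of another. Hence $\pi_\sigma o\ne\pm o$ for every $o$, and $\Sigma_o$ contains no involution.

\emph{Elements of order seven.} An element $\sigma$ of order $7$ permutes the seven components cyclically, and $\pi_\sigma^7=1$. An orientation of one component therefore extends uniquely to a $\pi_\sigma$-invariant orientation of $\g$. Since $7$ is odd, a pair $\{o,-o\}$ is stable under $\sigma$ only if $o$ is fixed. Thus $\sigma$ stabilizes exactly one pair.

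The group $GL_3(\F_2)$ has eight subgroups of order $7$. So $|\Sigma_o|$ is divisible by $7$ for at least one and at most eight of the $64$ pairs. Choose $o_1$ in one of these pairs and $o_2$ in any other pair for which $7\nmid|\Sigma_o|$. Together with \eqref{index}, this proves Lemma~\ref{lem:so8}(b).

\subsection{Commutators in the spin groups}

Choose linear coordinates on $\F_2^3$ in which $t=(0,0,1)$, and put $h(x)=x_1x_2$. Then $T_t$ and $M_h$ are commuting involutions, and their classes lie in $Q$. On $\g_t$ the element $M_h$ acts trivially. Its lifts to $\Spin(\g_t)$ are central, so they commute with those of $T_t$.

Let $p\ne t$, so that $(p_1,p_2)\ne(0,0)$. Then $M_h$ multiplies $e_x\wedge e_{x+p}$ by
\[
(-1)^{p_2x_1+p_1x_2+p_1p_2}.
\]
The exponent is a non-constant affine function, invariant under translation by $p$ and by $t$. Each eigenspace of $M_h$ on $\g_p$ is therefore spanned by two basis lines, and $T_t$ interchanges them. So the four joint eigenspaces of $M_h$ and $T_t$ are mutually orthogonal lines.

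In a suitable orthonormal basis $v_1,\dots,v_4$ of $\g_p$, the $(-1)$-eigenspaces of $M_h$ and $T_t$ are $\langle v_1,v_2\rangle$ and $\langle v_1,v_3\rangle$. Their lifts to $\Spin(\g_p)$ are $\pm v_1v_2$ and $\pm v_1v_3$, and these anticommute in the Clifford algebra. This proves Lemma~\ref{lem:so8}(c).

\subsection{Sign changes of $\so(5)\oplus\so(3)^{\oplus6}$}

Now let $\g$ be as in Example~\ref{ex:so5}. The diagonal matrices in $SO(5)\times SO(3)^6$ form a group $B$ of order $2^4\cdot(2^2)^6=2^{16}$. It acts faithfully on $\g$ by automorphisms preserving every $\g_p$.

Each $b\in B$ is inner, so it has determinant $1$ on $\g$. The homomorphism
\[
B\longrightarrow\{\pm1\}^\Pi,\qquad b\longmapsto(\det b|_{\g_p})_{p\in\Pi},
\]
therefore takes values in the subgroup of order $2^6$ where the product of the signs is $1$. Its kernel is a $2$-group of order at least $2^{10}$, and it lies in $N(\g,o)$ for every orientation $o$. This proves Lemma~\ref{lem:so5}.

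\end{document}
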